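\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\ot{\otimes}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\ST{\mathbf{ST}}
\def\st{\mathcal{ST}}
\def\Y{\mathcal Y}
\def\F{\mathcal F}
\def\Tri{\mathrm{Tridend}}
\def\GV{\mathrm{GV}}
\def\Prim{\mathrm{Prim}}

\begin{document}

\title[The operad of permutohedra]{The operad of permutohedra is free over the operad of associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of the permutohedra span a non-symmetric operad $\st_q$, which contains the $q$-tridendriform operad. Burgunder, Curien and Ronco showed that the sum of its components is a free $q$-tridendriform algebra. We prove that the operad $\st_q$ itself is the free product of the $q$-tridendriform operad with a free operad, over any commutative ring and for any $q$, and we describe the generators. We obtain decompositions of the same kind for the Zinbiel operad, for the operad of primitive elements and, compatibly with the differential, for Chapoton's operad of cochains on the permutohedra.
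\end{abstract}

\maketitle

\section*{Introduction}

The faces of the associahedra form a basis of a non-symmetric operad with three binary generators and seven relations. Its algebras are the tridendriform algebras of F. Chapoton \cite{Ch2} and of J.-L. Loday and M. Ronco \cite{LR}. The two versions are the cases $q=0$ and $q=1$ of the family $\Tri_q$ introduced by E. Burgunder and M. Ronco in \cite{BR}.

The faces of the permutohedra, which are indexed by surjective maps, span a $q$-tridendriform bialgebra $\st$. The main theorem of E. Burgunder, P.-L. Curien and M. Ronco in \cite{BCR} says that, over a field, $\Prim(\st)$ is a free $q$-Gerstenhaber-Voronov algebra, so that $\st$ is a free $q$-tridendriform algebra. V. Vong gave a combinatorial proof of the freeness of $\st$ in \cite{Vo}. Since then, E. Burgunder and B. Delcroix-Oger have obtained a rigidity theorem for tridendriform algebras \cite{BD}, and the three products have been extended to other families of polytopes \cite{CDO}.

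These results use only a part of the structure of $\st$. Every face of a permutohedron is itself an operation, and these operations form a non-symmetric operad $\st_q$, whose binary elements are the three tridendriform products. This operad appears in \cite{Ch2} for $q=0$, with signs and a differential, and in \cite{Lo} and \cite{MNT} for $q=1$. When permutations of the inputs are allowed, it is generated in arity two. As a non-symmetric operad it is not, and to our knowledge no presentation of it was known. The theorem of \cite{BCR} describes what happens when tridendriform operations are applied to faces. It does not describe the substitution of tridendriform operations into faces, or of faces into one another.
\medskip

The purpose of this paper is to determine all these compositions. We define an explicit set $\Y$ of surjective maps and prove the following results.
\begin{enumerate}
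\item Over any commutative ring and for any $q$, there is an isomorphism of non-symmetric operads
$$\st_q\cong \Tri_q\sqcup \F(\Y),$$
where $\sqcup$ is the free product and $\F(\Y)$ is the free operad on $\Y$ (Theorem \ref{main}). So the seven tridendriform relations are the only relations of $\st_q$. The infinitely many generators of the algebra $\st$ are replaced by a single one, on which the larger operad acts freely.
\item Over a field, the operad of primitive elements of $\st_q$ is the free product of the $q$-Gerstenhaber-Voronov operad with a free operad (Theorem \ref{primitive}).
\item Over $\Z$, the differential graded operad of cochains on the permutohedra is the free product of the operad of cochains on the associahedra with the free operad on an explicit contractible complex (Theorem \ref{dg}).
\end{enumerate}
The freeness of $\st$ and of $\Prim(\st)$ proved in \cite{BCR} follows by evaluating the first two statements on a one-dimensional space. The first statement also shows that the non-symmetric Zinbiel operad is the free product of the dendriform operad with a free operad.

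The closest results about operads are the theorems of P. Salvatore and R. Tauraso \cite{SaTa} and of N. Bergeron and M. Livernet \cite{BL}, by which the Lie and pre-Lie operads are free as non-symmetric operads, and the criterion of V. Dotsenko \cite{Do}. We take the use of leading terms from these works and from \cite{Vo}. In our case the leading terms of compositions satisfy relations which fail in $\st_q$, and this has to be corrected. The proof has three steps:
\begin{enumerate}
\item we find the maps which are not the leading term of a composition, called prime, and we decompose surjective maps in terms of them, on the model of the substitution decomposition of permutations (see \cite{AAK});
\item we discard certain prime maps, which are leading terms of differences of two compositions, and the remaining ones form $\Y$;
\item we show that the extra relations and the discarded maps cancel exactly in the generating series, which leaves no room for a further relation.
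\end{enumerate}

Section 1 contains two general lemmas, and Section 2 introduces $\st_q$ and a numerical criterion for freeness. Sections 3 and 4 contain the combinatorics of surjective maps. The three theorems are proved in Sections 5, 6 and 7.

\subsection*{Notation} Unless otherwise stated, $\K$ is a commutative unital ring, $q\in\K$, and operads are non-symmetric. All operads are zero in arity $0$ and equal to $\K$ in arity $1$. An element of an operad is \emph{decomposable} if it is a linear combination of compositions of two elements of arity at least $2$. We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$. Inequalities between power series are meant coefficient by coefficient.

\section{Tridendriform algebras and free products}

\begin{definition}\label{tridend} (See \cite{BR}.) A \emph{$q$-tridendriform algebra} is a $\K$-module with bilinear products $\prec$, $\cdot$ and $\succ$ such that, writing $a*b=a\prec b+a\succ b+q\,a\cdot b$,
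\begin{gather*}
(a\prec b)\prec c=a\prec(b*c),\qquad (a*b)\succ c=a\succ(b\succ c),\\
(a\succ b)\prec c=a\succ(b\prec c),\qquad (a\cdot b)\cdot c=a\cdot(b\cdot c),\\
(a\succ b)\cdot c=a\succ(b\cdot c),\qquad (a\cdot b)\prec c=a\cdot(b\prec c),\\
(a\prec b)\cdot c=a\cdot(b\succ c).
\end{gather*}
The operad given by these generators and relations is denoted $\Tri_q$.
\end{definition}

We use a formal symbol $1$, neutral for $*$, with $1\succ a=a=a\prec 1$. The next Lemma is the spanning half of the usual description of free algebras by planar trees \cite{LR}.

\begin{lemma}\label{normal} A $q$-tridendriform algebra $A$ generated by a subset $G$ is spanned by the elements
$$b_0\succ\bigl((g_1\prec b_1)\cdot\ldots\cdot(g_k\prec b_k)\bigr),$$
with $k\geq 1$, $g_i\in G$ and $b_i\in A\cup\{1\}$.
\end{lemma}

\begin{proof} Write this element as $a=\langle b_0,g_1,b_1,\dots,g_k,b_k\rangle$, and let $a'=\langle b'_0,g'_1,\dots\rangle$ be another one. The relations give
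\begin{gather*}
a\prec a'=\langle b_0,\dots,g_k,b_k*a'\rangle,\qquad a\succ a'=\langle a*b'_0,g'_1,\dots\rangle,\\
a\cdot a'=\langle b_0,\dots,g_k,b_k*b'_0,g'_1,\dots\rangle .
\end{gather*}
So these elements span a subalgebra, and it contains $G$.
\end{proof}

Let $\mathcal O$ be an operad, symmetric or not, and let $Z$ be a set of symbols $z$ with arities $|z|\geq 2$. An algebra over the free product $\mathcal O\sqcup\F(Z)$ is an $\mathcal O$-algebra $A$ together with arbitrary linear maps $z:A^{\ot |z|}\to A$. We denote by $\mathcal O(V)$ the free $\mathcal O$-algebra on a module $V$.

\begin{lemma}\label{fixed} A graded algebra $A=\bigoplus_{n\geq1}A_n$ over $\mathcal O\sqcup\F(Z)$ is free on $V=A_1$ if, and only if, the canonical map
$$\mathcal O\Bigl(V\oplus\bigoplus_{z\in Z}A^{\ot|z|}\Bigr)\longrightarrow A$$
is bijective.
\end{lemma}

\begin{proof} As $|z|\geq2$, the part of degree $n$ of $A^{\ot|z|}$ involves only the $A_j$ with $j<n$. Suppose that the map is bijective. By induction on the degree, any linear map from $V$ to an algebra over $\mathcal O\sqcup\F(Z)$ extends uniquely to a morphism on $A$, so $A$ is free. Conversely, an algebra for which the map is bijective can be built from $V$ degree by degree. It is the free algebra, by the first part.
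\end{proof}

\section{The operad $\st_q$ of surjective maps}

Let $\ST_n^r$ be the set of surjective maps $x:[n]\to[r]$, written as words $(x(1),\dots,x(n))$, and let $\ST_n=\bigcup_r\ST_n^r$. For $x\in\ST_n^r$ we put $|x|=n$ and $\rho(x)=r$. A word of numbers is \emph{standardized} by renumbering its values $1,2,\dots$ in increasing order. Whenever we erase or insert letters, the result is understood to be standardized.

The \emph{concatenation} $x\times y$ is the word $x$ followed by the word $y$ shifted by $\rho(x)$. A map which is not a concatenation is \emph{irreducible}. Let $P=\sum_{n\geq1}|\ST_n|\,t^n$, and let $N$ be the generating series of irreducible maps. Factorization into irreducible maps is unique, so $P=N/(1-N)$.

For an interval $I$ of positions of $w$, let $w|_I$ be obtained by erasing the letters outside $I$. Let $w/I$ be obtained by replacing the letters in $I$ with a single letter, equal to the largest of them.

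\begin{definition}\label{operad} Let $\st_q(n)=\K[\ST_n]$. For $x\in\ST_n^r$, $y\in\ST_m^s$ and $I=[i,i+m-1]$, define
$$x\circ_i y:=\sum_{w/I=x,\ w|_I=y}q^{\,r+s-1-\rho(w)}\,w ,$$
where $w$ runs over $\ST_{n+m-1}$ and $q^0=1$.
\end{definition}

Contractions of disjoint intervals commute. For $J\subseteq I$ we have $(w/J)/(I/J)=w/I$ and $(w/J)|_{I/J}=(w|_I)/J$. As the exponents of $q$ add up, $\st_q$ is an operad, with unit $(1)$. The total composition is
\begin{equation}\label{total}
x(u_1,\dots,u_n)=\sum_w q^{\,\rho(x)+\sum_i(\rho(u_i)-1)-\rho(w)}\,w .
\end{equation}
Here $w$ runs over the maps whose consecutive factors standardize to $u_1,\dots,u_n$, and for which the maxima of these factors standardize to $x$.

For $x=(2,1)$, $(1,1)$ and $(1,2)$, formula \eqref{total} gives the $q$-tridendriform products $\prec$, $\cdot$ and $\succ$ of $\st=\bigoplus_n\K[\ST_n]$ defined in \cite{BR} and \cite{BCR}. So there is a morphism $\Tri_q\to\st_q$, bijective in arity $2$.

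\begin{proposition}\label{criterion} Let $Z$ be a family of elements of $\st_q$ of arity at least $2$, with generating series $Z(t)$. Suppose that $Z$ and $\ST_2$ generate $\st_q$, and that
$$t+Z(P)\leq \frac{P}{(1+P)(1+2P)} .$$
Then the morphism $\Tri_q\sqcup\F(Z)\to\st_q$ is an isomorphism.
\end{proposition}

\begin{proof} Let $\mathcal Q=\Tri_q\sqcup\F(Z)$. We show by induction that $\mathcal Q(n)$ is spanned by $|\ST_n|$ elements.

The tridendriform algebra $\bigoplus_n\mathcal Q(n)$ is generated by the unit of $\mathcal Q$ and the elements $z(a_1,\dots,a_m)$, for $z\in Z$. Apply Lemma \ref{normal}. In an element of arity $n$, all the $b_i$ and $a_j$ have arity less than $n$, so they may be taken in the spanning sets already obtained. The number of elements needed is therefore at most the coefficient of $t^n$ in
$$\sum_{k\geq1}(t+Z(P))^k(1+P)^{k+1}\leq(1+P)\sum_{k\geq1}\Bigl(\frac{P}{1+2P}\Bigr)^k=P .$$

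We obtain surjections $\K^{|\ST_n|}\to\mathcal Q(n)\to\K[\ST_n]$. A surjection between free modules of the same finite rank over a commutative ring is bijective. Hence both maps are bijective.
\end{proof}

\begin{notation}\label{order} We order $\ST_n$ by decreasing value of $\rho$ and, for a fixed value of $\rho$, by increasing lexicographic order. The \emph{leading term} of a non-zero element of $\K[\ST_n]$ is the first map which occurs in it.
\end{notation}

\section{Blocks of a surjective map}

We attach a tree to each surjective map, and use it to recognize the leading terms of compositions.

\begin{definition}\label{parent} Let $w\in\ST_n$, and put $w(0)=+\infty$. For $k\in[n]$, consider the least value $\geq w(k)$ taken by $w$ on $[0,k-1]$. The last position of $[0,k-1]$ carrying this value is the \emph{parent} $\pi(k)=\pi_w(k)$ of $k$, and $k$ is a \emph{child} of $\pi(k)$. The \emph{arcs} $k\to\pi(k)$ form the \emph{tree} of $w$.
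\end{definition}

For instance, the parents of the positions of $(3,2,4,1)$ are $0,1,0,2$.

\begin{remark}\label{tree} The following facts are immediate from the definition.
\begin{enumerate}
\item Erasing letters at positions other than $k$ and $\pi(k)$ does not change the parent of $k$.
\item The map $w$ is determined by its tree and by the set of $k$ such that $w(k)=w(\pi(k))$. Indeed, these data locate each letter with respect to the preceding ones.
\item Order the positions by increasing value, and equal values by decreasing position. Then $\pi(k)$ is the successor of $k$ in $[0,k]$ for this order.
\end{enumerate}
\end{remark}

Let $I=[a,b]\subseteq[n]$. We write $M(I)$ for the maximum of $w$ on $I$, $\tau(I)$ for the last position of $I$ where it is attained, and $\alpha(I)=\pi(a)$. An arc \emph{leaves} $I$ if it starts in $I$ and ends outside $I$. It \emph{enters} $I$ if it starts outside $I$ and ends in $I$. All arcs point to the left.

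\begin{definition} The interval $I$ is a \emph{block} of $w$ if every arc leaving $I$ ends at $\alpha(I)$, and every arc entering $I$ ends at $\tau(I)$.
\end{definition}

The singletons and $[n]$ are always blocks.

\begin{lemma}\label{values} Let $I=[a,b]$. Let $f$ be the largest value $<M(I)$ taken on $[1,a-1]$, with $f=0$ if there is none. Let $\nu$ be the largest value $<M(I)$ taken on $I$, with $\nu=f$ if there is none. Then $I$ is a block if, and only if,
\begin{enumerate}
\item $w(k)>f$ for all $k\in I$, and
\item no position $k>b$ satisfies $f<w(k)\leq\nu$.
\end{enumerate}
In this case $w(\alpha(I))\geq M(I)$, and the arc starting at $k\in I$ leaves $I$ exactly when $w(k)$ is larger than all the preceding letters of $I$.
\end{lemma}

\begin{proof} Suppose that (1) holds, and let $k\in I$. Any letter before $I$ which is $\geq w(k)$ is then $\geq M(I)$. So all the arcs leaving $I$ end at the same position, and the last assertions of the Lemma follow.

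Suppose that (1) fails. The first $k\in I$ with $w(k)\leq f$ has a parent of value at most $f$, which lies outside $I$. The first maximum of $I$ has a parent outside $I$, of value at least $M(I)$. So $I$ is not a block.

Now assume (1). No value $v$ with $f<v\leq\nu$ occurs before $I$. If (2) fails, the first $k>b$ violating it satisfies $f<w(\pi(k))\leq\nu$. Hence $\pi(k)\in I$ and $\pi(k)\neq\tau(I)$. Conversely, let $k>b$ have a parent $j\in I$ other than $\tau(I)$. As $j$ is the last occurrence of its value before $k$, we have $w(j)<M(I)$, so $w(k)\leq w(j)\leq\nu$. Also $w(k)>f$, by the minimality of $w(j)$. So (2) fails.
\end{proof}

\begin{lemma}\label{leading} Let $x\in\ST_n^r$, $y\in\ST_m^s$ and $I=[i,i+m-1]$, with $i\in[n]$. There is exactly one map $w$ such that $w/I=x$, $w|_I=y$ and $I$ is a block of $w$. It is the leading term of $x\circ_iy$, with coefficient $1$.
\end{lemma}

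\begin{proof} The terms of $x\circ_iy$ with $\rho=r+s-1$ have coefficient $1$. They are obtained by shuffling the $s-1$ non-maximal values of $y$ with the values of $x$ below $x(i)$. Let $f$ be the largest value $<x(i)$ taken by $x$ on $[1,i-1]$, or $0$ if there is none.

The first $i-1$ letters are simultaneously as small as possible exactly when the $s-1$ values are all placed above $f$. Subject to this, the letters in $I$ are as small as possible exactly when these values are placed immediately above $f$. This describes the leading term. By Lemma \ref{values}, it also describes the maps for which $I$ is a block.
\end{proof}

\begin{lemma}\label{contraction} Let $I$ be a block of $w$. The tree of $w/I$ is obtained by collapsing $I$ to one vertex, with parent $\alpha(I)$. An interval $J$ which contains $I$, or is disjoint from $I$, is a block of $w$ if, and only if, its image is a block of $w/I$.
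\end{lemma}

\begin{proof} We obtain $w/I$ by erasing the positions in $I\setminus\{\tau(I)\}$. None of them is the parent of a position outside $I$, so Remark \ref{tree}(1) applies to the positions outside $I$. The new parent of $\tau(I)$ is the old parent of the first maximum of $I$, that is, $\alpha(I)$. The position $\tau(J)$ is not erased, and neither the set of ends of the arcs leaving $J$ nor the set of ends of the arcs entering $J$ is changed.
\end{proof}

\begin{notation}\label{inflation} Let $x\in\ST_m$, and let $u_1,\dots,u_m$ be surjective maps. By Lemmas \ref{leading} and \ref{contraction} there is a unique map
$$w=x[u_1,\dots,u_m]$$
which is divided into consecutive blocks $I_1,\dots,I_m$, with $w|_{I_k}=u_k$, and which gives $x$ when all of them are contracted. We have $\alpha(I_k)=\tau(I_{\pi_x(k)})$, where $\tau(I_0):=0$. The union $I_k\cup\dots\cup I_l$ is a block of $w$ if, and only if, $[k,l]$ is a block of $x$.
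\end{notation}

The union of two overlapping blocks need not be a block. The next Lemma describes how this can fail.

\begin{lemma}\label{overlap} Let $A<B<C$ be consecutive non-empty intervals such that $I=A\cup B$ and $J=B\cup C$ are blocks of $w$. Then $A$ is a block. If $I\cup J$ is not a block, then $\alpha(J)=\tau(A)$ and $w|_J=w|_B\times w|_C$.
\end{lemma}

\begin{proof} The arcs leaving $A$ also leave $I$, so they end at $\alpha(I)=\alpha(A)$. Put $\beta=\alpha(J)=\pi(\min B)$.

Suppose that $\tau(I)\in B$. An arc entering $A$ must start in $B$, so it ends at $\beta$. In that case $w(\beta)\geq M(J)\geq M(A)$, and $\beta$ is the last occurrence of its value in $A$, so $\beta=\tau(A)$. Hence $A$ is a block. An arc entering $I\cup J$ ends in $J$, because $\tau(I)\in J$. So it ends at $\tau(J)=\tau(I\cup J)$. An arc leaving $I\cup J$ ends at $\alpha(I)$ or at $\beta$, and $\beta=\alpha(I)$ whenever $\beta\notin I$. Hence $I\cup J$ is a block.

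Suppose that $\tau(I)\in A$, so that $\tau(I)=\tau(A)$ and $M(B)<M(A)$. By the last assertion of Lemma \ref{values}, $\beta\in A$. No arc enters $B$, so the parent of $\min C$ lies outside $J$ and equals $\beta$. This arc enters $I$, so $\beta=\tau(A)$. It follows that $A$ is a block. Finally, suppose that some $k\in C$ has $w(k)\leq M(B)$, and take the first one. Its parent has value at most $M(B)$, so it is neither $\beta$ nor an element of $C$. It is not in $B$ either, which is a contradiction. So $w|_J=w|_B\times w|_C$.
\end{proof}

\section{Prime surjective maps}

\begin{definition}\label{primes} Let $w\in\ST_n$.
\begin{enumerate}
\item The map $w$ is \emph{prime} if $n\geq3$ and its only blocks are the singletons and $[n]$.
\item A position $k\in[n]$ is \emph{short} if $\pi(k)=k-1$. It is a \emph{bead} if it is short and its set of children is $\{k+1\}$.
\item We denote by $\Y=\bigcup_n\Y_n$ the set of prime maps without beads, and we put $Y(t)=\sum_n|\Y_n|\,t^n$.
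\end{enumerate}
\end{definition}

\begin{example}\label{small} The prime maps of length $3$ are $(2,3,1)$ and $(1,2,1)$. In both the parents are $0,0,1$, so both belong to $\Y$. The prime maps of length $4$ are $(3,2,4,1)$ and $(2,1,3,1)$. Each has a bead at position $1$, so $\Y_4$ is empty.
\end{example}

\begin{theorem}\label{count} The series $Y$ satisfies
$$t+Y(P)=\frac{P}{(1+P)(1+2P)} .$$
\end{theorem}

We shall see that both sides count the same maps. A \emph{cut} of $w\in\ST_n$ is an integer $c\in[n-1]$ such that $[1,c]$ and $[c+1,n]$ are both blocks. An \emph{atom} is a map without cuts.

\begin{lemma}\label{atoms} The generating series of atoms is $P/((1+P)(1+2P))$.
\end{lemma}

\begin{proof} By Lemma \ref{values}, $c$ is a cut of $w\in\ST_n^r$ exactly when each letter $<r$ in $[1,c]$ is smaller than all the letters in $[c+1,n]$.

Consider a map together with a set of $k-1$ of its cuts. Record the standardizations $u_1,\dots,u_k$ of the $k$ factors, and the non-empty set $S\subseteq[k]$ of the factors which contain the value $r$. Any such data come from exactly one map: the maxima of the $u_j$ with $j\in S$ receive the top value, and the remaining letters of $u_1,\dots,u_k$ occupy successive ranges of values. By inclusion-exclusion, the series of atoms is $\sum_{k\geq1}(-1)^{k-1}(2^k-1)P^k$, which is the stated fraction.
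\end{proof}

\begin{remark}\label{primefacts} Position $1$ is always short. A prime map $x\in\ST_n$ has the following properties.
\begin{enumerate}
\item Adjacent letters are different, since otherwise they form a block. So $x(k-1)>x(k)$ when $k$ is short.
\item Some position $k\geq2$ has parent $0$, since otherwise $[2,n]$ is a block. So $x(1)<\rho(x)$.
\item Every short position $k$ has a child. Otherwise $[2,n]$ is a block if $k=1$, and $\{k-1,k\}$ is a block if $k\geq2$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{decomposition} The atoms of length at least $2$ are exactly the maps $x[u_1,\dots,u_m]$, where $x$ is prime and $u_k$ is irreducible for every short position $k$ of $x$. This expression is unique.
\end{proposition}

\begin{proof} For $w\in\ST_n$ with $n\geq2$, define the \emph{greedy partition} $I_1,\dots,I_m$ as follows: $I_k$ is the longest block different from $[n]$ which starts at the first position not yet covered. It gives an expression $w=x[u_1,\dots,u_m]$.

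Suppose that $w$ is an atom. Then $m\geq3$, and $x$ is prime by the maximality of the $I_k$. Let $k$ be short in $x$, and suppose that $u_k=u'\times u''$. Let $B\subset I_k$ be the set of positions of $u'$. No arc enters $B$, and the arcs leaving $B$ end at $\alpha(I_k)=\tau(I_{k-1})$. If $k=1$, it follows that $\max B$ is a cut. If $k\geq2$, then $M(B)<M(I_k)\leq M(I_{k-1})$, so $I_{k-1}\cup B$ is a block, against the maximality of $I_{k-1}$. Hence $u_k$ is irreducible.

Conversely, let $w=x[u_1,\dots,u_m]$ be as in the statement, with blocks $I_1,\dots,I_m$. We show that they form the greedy partition, which proves uniqueness. Let $I\neq[n]$ be a block which starts at $\min I_k$ and ends in $I_l$, with $l>k$. As $x$ is prime, $I$ does not end at $\max I_l$. So Lemma \ref{overlap} applies to $I$ and $J=I_l$. It shows that $I_k\cup\dots\cup I_{l-1}$ is a block, which forces $l=k+1$. Now $I\cup J=I_k\cup I_{k+1}$ is not a block, because $x$ is prime. By the same Lemma, $k+1$ is short in $x$ and $u_{k+1}$ is reducible, a contradiction.

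Finally, suppose that $w$ has a cut $c$, and let $J=[c+1,n]$. We have just seen that $[1,c]\subseteq I_1$. By Remark \ref{primefacts}(2), some arc leaving $J$ ends at $0$, so all of them do. Thus no arc enters $[1,c]$. This gives $w=w|_{[1,c]}\times w|_J$, since the first $k\in J$ with $w(k)\leq M([1,c])$ would have its parent in $[1,c]$. By Remark \ref{primefacts}(3) some arc enters $I_1$, so $[1,c]\neq I_1$. Then $u_1$ is reducible, a contradiction.
\end{proof}

We turn to the beads. Let $k$ be a short position of a map $x$, with $x(k-1)>x(k)$. Define $\sigma_k(x)$ by inserting, just before position $k$, a letter with a new value immediately above $x(k)$. For example, $\sigma_1(2,3,1)=(3,2,4,1)$.

The tree of $\sigma_k(x)$ is obtained by subdividing the arc $k\to k-1$, and the new vertex is a bead. Each old position is short, or a bead, in $\sigma_k(x)$ exactly when it is so in $x$.

Conversely, let $k$ be a bead of a prime map $w$, and let $x$ be obtained by erasing it. We have $w(k-1)>w(k)>w(k+1)$, and no position $j<k$ satisfies $w(k+1)\leq w(j)<w(k-1)$. So $\sigma_k(x)$ is defined, and it equals $w$ by Remark \ref{tree}(1) and (2).

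\begin{lemma}\label{beads} The map $w=\sigma_k(x)$ is prime if, and only if, $x$ is prime.
\end{lemma}

\begin{proof} By Example \ref{small}, we may suppose that $n=|x|\geq3$. We label the positions of $x$ by those of $w$ other than $k$. Comparing the two trees gives the following facts about an interval $I$ of $w$.
\begin{enumerate}
\item[(a)] Suppose that $I$ is disjoint from $\{k,k+1\}$, or that it contains $\{k,k+1\}$ and $\tau(I)\neq k$. Then $I$ is a block of $w$ if, and only if, $I\setminus\{k\}$ is a block of $x$.
\item[(b)] Suppose that $I\supseteq\{k,k+1\}$ is a block of $w$ with $\tau(I)=k$. Then no arc enters $I$, so $I\setminus\{k\}$ is a block of $x$.
\end{enumerate}

Let $x$ be prime, and let $I$ be a block of $w$ with $2\leq|I|\leq n$. If $I$ ends at $k$, the arc $k+1\to k$ gives $\tau(I)=k$, against $w(k-1)>w(k)$. If $I$ starts at $k+1$, then $k+1\to k$ is the only arc leaving it. So $I$ is a block of $x$, hence the whole of $x$, against Remark \ref{primefacts}(2). In the other cases, (a) and (b) show that $I\setminus\{k\}$ is a block of $x$, and it is not the whole of $x$. So $I=\{k,k+1\}$. Then $\tau(I)=k$ and $k+1$ has no child, against Remark \ref{primefacts}(3). Hence $w$ is prime.

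Let $w$ be prime, and let $L$ be a block of $x$ with $2\leq|L|\leq n-1$. By (a), we must have $k+1\in L$ and $\tau(L\cup\{k\})=k$. So $L$ starts at $k+1$, and its first letter is a maximum of $L$. By Lemma \ref{values}, only one arc of $x$ leaves $L$. The same is then true in $w$, and $L$ is a block of $w$, a contradiction.
\end{proof}

\medskip
\centerline{\bf Proof of Theorem \ref{count}}
\medskip

Let $s(x)$ be the number of short positions of $x$. By Lemma \ref{atoms} and Proposition \ref{decomposition},
$$\frac{P}{(1+P)(1+2P)}=t+\sum_{x\ \mathrm{prime}}P^{|x|-s(x)}N^{s(x)} .$$
By Lemma \ref{beads}, the prime maps are obtained from the elements $y\in\Y$ by inserting any number of beads before each short position. The map $y$ and these numbers are unique, since $y$ is recovered by erasing all the beads. Each insertion increases both $|x|$ and $s(x)$ by one. So the sum over prime maps equals
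$$\sum_{y\in\Y}P^{|y|-s(y)}\Bigl(\frac{N}{1-N}\Bigr)^{s(y)}=\sum_{y\in\Y}P^{|y|}=Y(P).\eqno\square$$

\begin{remark} Let $P^{\langle-1\rangle}$ be the compositional inverse of $P=t+3t^2+13t^3+75t^4+\cdots$. Theorem \ref{count} gives
$$Y(t)=\frac{t}{(1+t)(1+2t)}-P^{\langle-1\rangle}(t)=2t^3+38t^5+252t^6+\cdots .$$
\end{remark}

\section{Freeness of $\st_q$ over the $q$-tridendriform operad}

\begin{theorem}\label{main} For any commutative ring $\K$ and any $q\in\K$, the morphism of non-symmetric operads
$$\Tri_q\sqcup\F(\Y)\longrightarrow\st_q$$
is an isomorphism.
\end{theorem}

It remains to show that this morphism is surjective.

\begin{lemma}\label{reduction} Let $n\geq3$ and $w\in\ST_n\setminus\Y_n$. There is a decomposable element $D_w\in\st_q(n)$ whose leading term is $w$, with coefficient $1$. For $q=0$, all the terms of $D_w$ induce the same partition of $[n]$ into fibres.
\end{lemma}

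\begin{proof} If $w$ is not prime, choose a block $I$ with $2\leq|I|<n$, and put
$$D_w=(w/I)\circ_{\min I}(w|_I).$$
The leading term is given by Lemma \ref{leading}.

Otherwise $w$ has a bead, so $w=\sigma_k(x)$ with $x$ prime. Put
$$D_w=\begin{cases}x\circ_{k-1}(2,1)-x\circ_k(1,2),&\text{for }k\geq2,\\ (1,2)\circ_2x-x\circ_1(1,2),&\text{for }k=1.\end{cases}$$
Let $h=x(k-1)$ if $k\geq2$, and $h=\rho(x)$ if $k=1$. By Remark \ref{primefacts}, $h>x(k)$.

Both compositions are sums of maps obtained from $x$ by inserting a letter $v$ just before position $k$. The coefficient is $1$ if $v$ is a new value, and $q$ otherwise. The first sum is over $v<h$ and the second is over $v<x(k)$. So $D_w$ is the sum over $x(k)\leq v<h$.

As $k$ is short, no letter before position $k$ lies in this range. Hence the terms in which $v$ is new have the same first $k-1$ letters. The smallest of them has $v$ immediately above $x(k)$, and it is $w$.

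For $q=0$, in both cases, the terms differ only by the order of their values.
\end{proof}

For example, $(1,2)\circ_2(2,3,1)$ and $(2,3,1)\circ_1(1,2)$ have the same leading term $(1,3,4,2)$, and their difference is $(3,2,4,1)+q\,(2,2,3,1)$.

\medskip
\centerline{\bf Proof of Theorem \ref{main}}
\medskip

By Lemma \ref{reduction} and descending induction on the order of Notation \ref{order}, the module $\st_q(n)$ is spanned by $\Y_n$ and the decomposable elements, for $n\geq3$. So $\ST_2$ and $\Y$ generate $\st_q$. Theorem \ref{count} allows us to apply Proposition \ref{criterion}.\hfill$\square$
\medskip

In particular, $\Y_n$ is a basis of the quotient of $\st_q(n)$ by the decomposable elements, for $n\geq3$. So the number of generators is minimal in each arity.

\begin{corollary}\label{consequences}
\begin{enumerate}
\item For any $\K$-module $V$, the algebra $H=\st_q(V)$ is the free $q$-tridendriform algebra on $V\oplus\bigoplus_{y\in\Y}H^{\ot|y|}$. In particular, $\st$ is freely generated by $(1)$ and the elements $y(u_1,\dots,u_{|y|})$, where $y\in\Y$ and the $u_i$ are surjective maps.
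\item Every $q$-tridendriform structure on a module extends to an $\st_q$-algebra structure, and the operations $y\in\Y$ may be chosen arbitrarily.
\item As a non-symmetric operad, the Zinbiel operad is the free product of the dendriform operad with the free operad on the permutations which belong to $\Y$.
\end{enumerate}
\end{corollary}

\begin{proof} Point (1) follows from Lemma \ref{fixed}, and (2) is the universal property of the free product. For (3), grade $\st_0$ by $|x|-\rho(x)$. The part of degree zero is spanned by the permutations, and it is the Zinbiel operad \cite{Ch2}. The presentation given by Theorem \ref{main} is homogeneous for this non-negative grading. Its generators of degree zero are $\prec$, $\succ$ and the permutations in $\Y$. Its relations of degree zero are the three dendriform relations.
\end{proof}

\section{The operad of primitive elements}

In this section $\K$ is a field. Given a basis of a vector space $V$, the space $H=\st_q(V)$ has a basis made of the surjective maps whose letters are coloured by basis vectors. The reduced coproduct $\Delta(w)=\sum w_{(1)}\ot w_{(2)}$ is a sum over $1\leq j<\rho(w)$, in which $w_{(1)}$ is the subword of letters $\leq j$ and $w_{(2)}$ is the subword of letters $>j$. It makes $H$ a conilpotent $q$-tridendriform bialgebra. This is proved in \cite{BR} for one colour, and the colours are simply carried along by the letters.

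A $q$-Gerstenhaber-Voronov algebra, or $\GV_q$ algebra, has brace operations and an associative product, linked by a distributive law (see \cite{BR} and \cite[Section 2]{BCR}). We need only the following result.

\begin{theorem}[\cite{BR}]\label{BRthm} The $\GV_q$ operations are given by tridendriform expressions, which preserve the primitive elements of any $q$-tridendriform bialgebra. If such a bialgebra is free, as a $q$-tridendriform algebra, on a space $W$ of primitive elements, then its primitive part is the free $\GV_q$ algebra on $W$.
\end{theorem}

We also use two maps due to M. Ronco \cite{Ro}:
$$e(a)=a-\sum a_{(1)}\succ e(a_{(2)}),\qquad \omega(p_1,\dots,p_k)=(\cdots(p_1\succ p_2)\cdots)\succ p_k .$$
For $p$ primitive, the bialgebra relations give $\Delta(a\succ p)=a\ot p+\sum a_{(1)}\ot(a_{(2)}\succ p)$. It follows by induction that $e$ is a projection of $H$ onto $\Prim(H)$, and that
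$$\omega:\bigoplus_{k\geq1}\Prim(H)^{\ot k}\longrightarrow H$$
is a coalgebra morphism for deconcatenation. This morphism is injective, because it is injective on primitive elements. It is surjective by the formula which defines $e$.

\begin{lemma}\label{closed} The evaluation map $\st_q(\Prim(H))\to H$ is a morphism of coalgebras.
\end{lemma}

\begin{proof} Apply $\Delta$ to formula \eqref{total}. When a term $w$ is separated at a value, each $u_i$ lies entirely below, lies entirely above, or is split into a term $u'_i\ot u''_i$ of $\Delta(u_i)$. Fix one of these three cases for each $i$. The conditions on the two halves of $w$, and the exponent of $q$, then depend on a split $u_i$ only through $u'_i$ and $u''_i$. So this part of the sum factors through $\Delta$ in each split argument.

On primitive elements $p_1,\dots,p_n$, only the parts with no split argument remain. Their sum is
$$\sum_{1\leq j<\rho(x)}x_{(1)}\bigl(p_i:x(i)\leq j\bigr)\ot x_{(2)}\bigl(p_i:x(i)>j\bigr),$$
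as required.
\end{proof}

Thus substituting primitive elements into a primitive element gives a primitive element. The primitive elements in which each of $n$ colours occurs once therefore form the component of arity $n$ of a symmetric operad $\mathcal P_q$. It receives a morphism from $\GV_q$. As the projection $e$ is natural in $V$, we have $\mathcal P_q(V)=\Prim(\st_q(V))$.

\begin{definition} For $y\in\Y_m$ and positive integers $\mathbf k=(k_1,\dots,k_m)$ with sum $n$, define
$$N_{y,\mathbf k}(p_1,\dots,p_n):=e\bigl(y(\omega(p_1,\dots,p_{k_1}),\dots,\omega(p_{n-k_m+1},\dots,p_n))\bigr).$$
We denote by $\mathcal N$ the family of these operations.
\end{definition}

Taking distinct colours for the $p_i$, we see $N_{y,\mathbf k}$ as an element of $\mathcal P_q(n)$. By Lemma \ref{closed} evaluation commutes with $e$, so this element acts on arbitrary primitive elements by the same formula.

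\begin{theorem}\label{primitive} The morphism of symmetric operads $\GV_q\sqcup\F(\mathcal N)\to\mathcal P_q$ is an isomorphism, where the generators in $\mathcal N$ have no symmetries.
\end{theorem}

\begin{proof} By Corollary \ref{consequences}, the $q$-tridendriform algebra $H$ is free on the graded subspace $W=V\oplus\bigoplus_y y(H,\dots,H)$. The restriction of $e$ to $W$ extends to a graded algebra endomorphism of $H$. As $e(a)-a$ is a sum of products, this endomorphism is unitriangular for the filtration by the number of factors from $W$. This filtration is finite in each degree, so the endomorphism is bijective.

Hence $e$ is injective on $W$, and $H$ is free on $e(W)$. By Theorem \ref{BRthm}, $\Prim(H)$ is the free $\GV_q$ algebra on $e(W)$. As $\omega$ is bijective, the operations in $\mathcal N$ identify $e(W)$ with
$$V\oplus\bigoplus_{y,\mathbf k}\Prim(H)^{\ot(k_1+\dots+k_{|y|})} .$$
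By Lemma \ref{fixed}, $\Prim(H)$ is the free algebra on $V$ over $\GV_q\sqcup\F(\mathcal N)$. This holds for every $V$, which proves the Theorem.
\end{proof}

\section{The differential graded operad of permutohedra}

We now work over $\Z$, and extension of scalars gives the same results over any commutative ring. We consider two differential graded operads from \cite{Ch2}, both as non-symmetric operads.

The operad $\mathcal K$ of cochains on the associahedra is generated by $\prec$ and $\succ$ in degree $0$ and a product $\mu$ in degree $1$, with $d(\prec)=-d(\succ)=\mu$. Its relations are those of $\Tri_0$, except that associativity reads $\mu\circ_1\mu=-\mu\circ_2\mu$.

The operad $\Pi$ of cochains on the permutohedra has basis $\ST_n$ in arity $n$. In the notation of \cite{Ch2}, a map $x\in\ST_n^r$ stands for $x^{-1}(r)\ot\dots\ot x^{-1}(1)$, where each fibre is written as an increasing exterior product. A fibre with $p$ elements has degree $p-1$, so $x$ has degree $n-r$. The formulas of \cite[Section 1]{Ch2} have the following properties.
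\begin{enumerate}
\item The composition is that of $\st_0$, with a sign on each term.
\item In $x\circ_k(2,1)$, $x\circ_k(1,2)$ and $(1,2)\circ_2x$ all the signs are positive. Indeed they are Koszul signs, and the only fibre which moves has degree $0$.
\item The element $dx$ is the sum over $1\leq j<r$, with signs, of the maps obtained from $x$ by merging the values $j$ and $j+1$.
\end{enumerate}
There is a morphism of differential graded operads $\mathcal K\to\Pi$, bijective in arity $2$.

By (1) and (2), Lemma \ref{reduction} holds for $\Pi$, with leading coefficient $\pm1$. Signs do not affect the spanning argument of Lemma \ref{normal}. So Proposition \ref{criterion} holds for the underlying graded operads of $\mathcal K$ and $\Pi$, and homogeneous generators.

\begin{definition} Let $\Y'$ be the set of $y\in\Y$ which take the value $y(1)$ only once. Let $\mathcal C(n)$ be the contractible complex whose basis consists of the symbols $y$ and $dy$, for $y\in\Y'_n$, with $y$ in degree $n-\rho(y)$.
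\end{definition}

\begin{theorem}\label{dg} The morphism $\mathcal K\sqcup\F(\mathcal C)\to\Pi$ is an isomorphism of differential graded non-symmetric operads.
\end{theorem}

We first bound the number of generators.

\begin{lemma}\label{half} For all $n$, we have $2\,|\Y'_n|\leq|\Y_n|$.
\end{lemma}

\begin{proof} Let $y\in\Y'_n$. Position $1$ has a child, so $y(1)>1$. Let $y^\circ$ be obtained by merging the values $y(1)-1$ and $y(1)$. The map $y\mapsto y^\circ$ is injective and $y^\circ\notin\Y'$. So it suffices to show that $y^\circ\in\Y$.

By Remark \ref{tree}(3), $y$ and $y^\circ$ have the same tree, and so $y^\circ$ has no beads. Suppose that $I$ is a block of $y^\circ$ with $2\leq|I|<n$. It is not a block of $y$, so $\tau(I)$ is different in the two maps. This forces $I=[1,b]$, $\tau_y(I)=1$ and $\tau_{y^\circ}(I)=\tau_y([2,b])$.

All the arcs leaving $[2,b]$ then end at $1$, and all the arcs entering $I$ end at $\tau_y([2,b])$. So $[2,b]$ is a block of $y$, and $b=2$. But then $2$ is the only child of $1$, and $1$ is a bead of $y$, a contradiction.
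\end{proof}

\medskip
\centerline{\bf Proof of Theorem \ref{dg}}
\medskip

The morphism commutes with $d$ by construction. By Lemma \ref{half}, Theorem \ref{count} and Proposition \ref{criterion}, it suffices to prove that it is surjective.

Fix $n\geq3$. Let $D\subseteq\Pi(n)$ be the subcomplex of decomposable elements, and let $U\subseteq\Pi(n)$ be spanned by the maps which take their first value only once. If such a map $w$ is not in $\Y'$, then $D_w$ lies in $U$, by the last assertion of Lemma \ref{reduction}. Descending induction gives $U\subseteq D+\Z[\Y'_n]$.

Let $v\in\ST_{n-1}^r$ and $1\leq j\leq r$. Let $v_j$ be obtained by putting the letter $j$ in front of $v$. Let $v_j^+\in U$ be obtained by putting in front of $v$ a new value immediately above $j$. With $v_{r+1}=0$, we have
$$dv_j^+\equiv\pm v_j\pm v_{j+1}\pmod U .$$
So all the $v_j$ belong to $U+dU$. Every map outside $U$ is of the form $v_j$. Therefore
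$$\Pi(n)=U+dU=D+\Z[\Y'_n]+d\,\Z[\Y'_n],$$
and surjectivity follows by induction on $n$.\hfill$\square$

\begin{corollary}\label{dgalgebra} The morphism $\mathcal K\to\Pi$ has a retraction in the category of differential graded non-symmetric operads. Moreover, $\bigoplus_n\Pi(n)$ is the free differential graded $\mathcal K$-algebra on a subcomplex. A basis of this subcomplex consists of $(1)$, the elements $a=y(u_1,\dots,u_{|y|})$, for $y\in\Y'$ and surjective maps $u_i$, and their differentials $da$.
\end{corollary}

\begin{proof} The retraction sends $\mathcal C$ to zero. By Lemma \ref{fixed}, applied to complexes, the algebra is free on the subcomplex with basis $(1)$, $y(u_1,\dots,u_{|y|})$ and $(dy)(u_1,\dots,u_{|y|})$. The formula
$$da=(dy)(u_1,\dots,u_{|y|})+\sum_i\pm\, y(u_1,\dots,du_i,\dots,u_{|y|})$$
is a unitriangular change of basis.
\end{proof}

\subsection*{Final comment} At the end of \cite{BCR}, Theorem \ref{BRthm} is read with Koszul signs, in order to view $\Prim(\st)$ as a free cacti algebra over a field. The argument given there concerns the underlying graded algebra, and the generators are not shown to span a subcomplex. Corollary \ref{dgalgebra} supplies such generators. The differential is a coderivation \cite{Ch1}, so the elements $(1)$, $e(a)$ and $d\,e(a)$ are primitive. They agree with $(1)$, $a$ and $da$ modulo products, so they are again free generators. With the same graded form of Theorem \ref{BRthm}, it follows that $\Prim(\st)$, with its differential, is the free cacti algebra on the direct sum of the line spanned by $(1)$ and a contractible complex.

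\end{document}
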